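\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stability of the hemisphere]{Stability of the hemisphere, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croke proved that $L^2\geq 2\pi A$ for surfaces whose geodesics meet at most once, with equality only for round hemispheres. For discs we strengthen this to $L^2-2\pi A\geq c\,\rho^2/\log^2(L/\rho)$, where $\rho$ is the Gromov--Hausdorff distance to the hemisphere of boundary length $L$ and $c$ is universal. No curvature bound or convexity is assumed. The exponent $2$ is optimal, and stability fails for annuli.
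\end{abstract}

\maketitle

\section{Introduction}

We prove a Bonnesen type version of Croke's isoperimetric inequality for compact smooth Riemannian surfaces $(M,\partial M,g)$. A \emph{complete geodesic} is a maximal geodesic of the interior, together with its endpoints on $\partial M$. Our hypothesis is that
\begin{equation}\tag{$*$}
\text{two distinct complete geodesics meet at most once in the interior.}
\end{equation}
As in \cite{Cr3}, intersections are counted with multiplicity, which excludes closed geodesics. We give $M$ its length metric $d$, write $L=L(\partial M)$, and let $H_L$ be the round hemisphere with boundary length $L$. The normalized isoperimetric deficit is
$$p=\frac{L^2-2\pi\Area(M)}{L^2}.$$

\begin{theorem}\label{main}
There is a universal constant $C$ such that every Riemannian disc $M$ with property $(*)$ satisfies
$$d_{GH}(M,H_L)\leq C\,L\,\sqrt p\,\log(2/p).$$
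\end{theorem}

The right side is read as $0$ when $p=0$. The result that this sharpens is the following.

\begin{theorem}[Croke \cite{Cr3}]\label{croke}
If $M$ has property $(*)$, then $p$ is the probability that two random complete geodesics do not meet. In particular $p\geq0$. Moreover $p=0$ only for round hemispheres.
\end{theorem}

For minimizing geodesics, the inequality and its equality case go back to \cite[Theorem 11]{Cr1}. Theorem \ref{main} says that Croke's synthetic characterization is stable: a disc in which geodesics meet at most once, and most pairs do meet, is nearly a hemisphere. It also gives a remainder term.

\begin{corollary}\label{bonnesen}
There is a universal $c>0$ such that every disc with property $(*)$ and $\rho=d_{GH}(M,H_L)>0$ satisfies
$$L^2\geq 2\pi\Area(M)+\frac{c\,\rho^2}{\log^2(L/\rho)}.$$
\end{corollary}

The exponent cannot be improved, and the assumption on the topology cannot be dropped.

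\begin{proposition}\label{sharp}
There are a constant $c>0$ and families of surfaces with property $(*)$ and $0<p\to0$, consisting
\begin{enumerate}
\item[(a)] of discs with $d_{GH}(M,H_L)\geq cL\sqrt p$;
\item[(b)] of annuli with $d_{GH}(M,H_L)\geq cL$.
\end{enumerate}
\end{proposition}

This leaves a gap of one logarithm, which we have not been able to close.

\begin{question}
Is a logarithmic factor necessary in Theorem \ref{main}?
\end{question}

The closest earlier result is due to Hoisington and McGrath \cite{HM}. For strictly convex $M$ they bound $L^2-2\pi\Area(M)$ from below by a scattering energy, which measures the failure of rotational symmetry. We know of no earlier estimate for the distance to the hemisphere. Under lower curvature bounds there are stability theorems for Pu's inequality \cite{KS} and for the boundary length of convex discs \cite{St}. Without curvature bounds, Croke \cite{Cr2} proved topological stability for Berger's isoembolic inequality. The two questions about complete planes raised in \cite{Cr3} were recently answered by Chen and Ge \cite{CG}.

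The proof starts from a stable form of the Berger--Kazdan inequality \cite[Appendices D, E]{Be}, on which \cite{Cr1} rests. The case we need amounts to Blaschke's affine isoperimetric inequality. Its stability in the Banach--Mazur distance was studied in \cite{Bo,Iv}; we need control of the curvature function instead. Next we show that cosines of distance functions are close to sinusoids along most geodesics, an idea used by Colding \cite{Co} under a Ricci bound. It follows that polar coordinates about a typical point embed $M$ almost isometrically in the sphere. Such charts are also used in \cite{CG}. An argument on all scales then shows that the image is almost a hemisphere. This last step is needed for the exponent: a curve that minimizes up to an error $\eps$ can stray $\sqrt\eps$ from a great circle, so distance estimates alone do not locate $\partial M$ well enough.

\section{Proofs}

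Until the final examples, $M$ is an oriented disc with property $(*)$. Its inner parallel discs also have this property, and they converge to $M$ in boundary length, area and $d_{GH}$. So we may assume that $M$ lies in the interior of a larger disc with property $(*)$. Geodesics of $M$ are then simple. They have no conjugate points, even at their ends, since otherwise a nearby geodesic would cross twice. They also reach $\partial M$ in both directions, since a trapped ray would cross some short geodesic infinitely often.

Scale so that $L=2\pi$. Fix $\eps>0$ with $4\pi^2p\leq\eps^2$, and put
$$\Lambda=\log(1/\eps),\qquad Q(x)=\min(x,x^2).$$
We write $X\lesssim Y$ if $X\leq CY$ with $C$ universal, and $c$ denotes small positive universal constants. A \emph{sinusoid} is a linear combination of $\cos$ and $\sin$. The distance on the unit sphere $S^2$ is $d_0$. We will show that $d_{GH}(M,H_{2\pi})\lesssim\eps\Lambda$ when $\eps$ is below a universal constant. For larger deficits the theorem is trivial, because Lemma \ref{crofton} below gives $d\leq\pi$.

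Let $\Gamma$ be the space of oriented complete geodesics $\gamma:[0,\ell(\gamma)]\to M$, with its standard measure $\mu=d\gamma$. By Santal\'o's formula the Liouville measure on the unit tangent bundle $UM$ is $d\gamma\,dt$. By Crofton's formula the number of intersections with a curve $\sigma$ has integral $4L(\sigma)$ over $\Gamma$. As in \cite{Cr3}, these formulas and $(*)$ give
\begin{equation}\label{basic}
\mu(\Gamma)=4\pi,\qquad \ell\leq\pi,\qquad \int_\Gamma(\pi-\ell)\,d\gamma=4\pi^2-2\pi\Area(M)\leq\eps^2 .
\end{equation}
We also use the fact that shortest paths in a manifold with smooth boundary are $C^1$ \cite{AA}.

\begin{lemma}\label{crofton}
\begin{enumerate}
\item[(a)] Geodesics minimize, and $4d(x,y)$ is the measure of the set of geodesics separating $x$ from $y$.
\item[(b)] A shortest path that starts at an interior point of $\gamma\in\Gamma$, and is not tangent to $\gamma$ there, never meets $\gamma$ again.
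\item[(c)] $d(x,y)+d(y,z)+d(z,x)\leq2\pi$ for all $x,y,z$.
\item[(d)] The geodesics meeting an open set $U$ have measure at least $\sqrt{8\pi\Area(U)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\gamma$ cuts the disc in two. A curve from $x$ to $y$ meets every separating geodesic, while almost every geodesic meeting a geodesic segment does so once and separates its ends. So geodesics minimize, by Crofton's formula. Now let $\sigma$ be any shortest path. Almost every $\gamma$ is transverse to $\sigma$ and misses its ends. If such a $\gamma$ met $\sigma$ twice, exchanging arcs would produce a shortest path with a corner. So it meets $\sigma$ at most once, and then separates its ends. This proves (a).

In (b), a second meeting point would also give a shortest path with a corner, obtained by prefixing a short piece of $\gamma$. Part (c) holds because a geodesic separates at most two of the three pairs. For (d), the pairs of geodesics crossing in $U$ have measure $\int 4L(\gamma\cap U)\,d\gamma=8\pi\Area(U)$.
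\end{proof}

Let $v$ be a unit vector at an interior point $y$. By (b), all shortest paths from $y$ to a point $z\neq y$ have the same initial direction. Let $\theta$ be its angle from $v$, which is continuous in $z$, and let $r=d(y,z)$. Define the \emph{polar map}
$$K_v=(K_v^1,K_v^2,K_v^3):M\to S^2,\qquad K_v(z)=(\cos r,\ \sin r\cos\theta,\ \sin r\sin\theta).$$
By first variation, $K^2_v(z)$ and $K_v^3(z)$ are the derivatives of $\cos d(\cdot,z)$ along $v$ and $v^\perp$, whenever these exist.

Let $R(\theta)$ be the time at which the ray from $y$ in direction $\theta$ reaches $\partial M$. Let $V_y=\{r<R(\theta)\}$ be the open set of points \emph{visible} from $y$. There the metric is $dr^2+J^2d\theta^2$, and $K_v$ is a diffeomorphism onto a set $\Omega_v\subset S^2$. It preserves radial lengths and multiplies angular lengths by $j=\sin r/J$.

A shortest path from $y$ to an interior point outside $V_y$ begins with a ray tangent to $\partial M$. By Sard's theorem the directions of such rays form a null set. Hence the oscillation of $\theta$ on an interior curve $\sigma$ avoiding $y$ is at most $\int_{\sigma\cap V_y}ds/J$. By compactness, $J/r$ has a positive lower bound on $V_y$. So $K_v$ is Lipschitz, with a constant that depends on $M$ and will not enter the estimates. Almost everywhere outside $V_y$ we have $d\theta=0$, and so $|dK_v|\leq1$.

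For $\gamma\in\Gamma$ let $J(s,\cdot)$ be the scalar Jacobi field vanishing at $s$ with derivative $1$. Visible pairs are parametrized by $(x,y)=(\gamma(s),\gamma(t))$ with $s<t$, and
\begin{equation}\label{pairs}
dx\,dy=J(s,t)\,d\gamma\,ds\,dt .
\end{equation}

\begin{lemma}\label{jacobi}
The integral $B=\iint_{s<t}J\,ds\,dt$ is at least $\ell^3/\pi^2$. If we put $D(\gamma)=(B-\ell^3/\pi^2)+(\pi-\ell)$, then
\begin{gather}
\iint_{s<t}\big(\sqrt J-\sqrt{\sin(t-s)}\big)^2\,ds\,dt\lesssim D,\label{hell}\\
\Big|\iint_{s<t}\big(1-3\cos^2(t-s)\big)J\,ds\,dt\Big|\lesssim D.\label{moment}
\end{gather}
There is a universal $c_0>0$ such that for $D\leq c_0$ we can write
\begin{equation}\label{m}
J(s,t)=m(s)m(t)\sin\int_s^tm^{-2},\qquad \int_0^\ell Q\big(|m-1|+|m^{-2}-1|\big)\,dt\lesssim D .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a pair of Jacobi fields with Wronskian $1$, so that $J(s,t)=\det(Y(s),Y(t))$. Choose $Y$ in its $SL_2(\mathbb R)$ orbit, measurably in $\gamma$, to minimize $P=\int|Y|\,dt$. After a rotation, $Y=m(\cos\tau,\sin\tau)$ with $m>0$ and $\tau(0)=0$. Then $dt=m^2d\tau$, which gives the formula for $J$. There are no conjugate points, so $\tau<\pi$. Regard $m$ as a function of $\tau\in[0,\pi]$, extended by zero, and write $\langle\cdot\rangle$ for averages in $\tau$.

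Put $q=(\pi/P)^{1/3}m$. Then $\langle q^3\rangle=1$, and minimality gives $\langle q^3e^{2i\tau}\rangle=0$. Let
$$\psi=\tfrac13(q-1)^2(2q+1),\qquad \beta=\langle\psi\rangle=1-\langle q^2\rangle,$$
so that $\ell^3=\pi P^2(1-\beta)^3$. The identity
$$(5+4q^3)\psi-(q^3-1)^2=\tfrac13(q-1)^4(5q^2+8q+2)$$
and the Cauchy--Schwarz inequality give $\langle|q^3-1|\rangle^2\leq9\beta$. The function
$$\kappa(\tau)=1-\tfrac23\cos2\tau-\tfrac\pi2|\sin\tau|=\tfrac13+\tfrac43\sin^2\tau-\tfrac\pi2|\sin\tau|$$
has mean zero and takes values in $[-\frac16,\frac13]$. Since
$$B=\tfrac12\iint|\sin(\tau'-\tau)|\,m(\tau)^3m(\tau')^3\,d\tau\, d\tau',$$
we get $B=P^2(1-\Sigma)/\pi$, where $\Sigma$ is the double average of $\kappa(\tau'-\tau)q(\tau)^3q(\tau')^3$. Clearly $\Sigma\leq\frac13$. Replacing $q^3$ by $q^3-1$, and then $\kappa$ by $\kappa-\frac1{12}$, does not change $\Sigma$. So also $\Sigma\leq\frac94\beta$. Using the first bound for $\beta\geq\frac16$ and the second for $\beta\leq\frac16$, we find
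$$B-\frac{\ell^3}{\pi^2}=\frac{P^2}\pi\big(1-(1-\beta)^3-\Sigma\big)\geq\frac{P^2\beta}{12\pi}.$$

The left sides of \eqref{hell} and \eqref{moment} are $\lesssim B+1\lesssim D+1$, so we may now assume that $D$ is small. Then $\beta\lesssim D$ and $P=\pi+O(D)$. Hence $\int_0^\pi(m-1)^2(1+m)\,d\tau\lesssim D$. This gives \eqref{m}. It also gives $\int_0^\pi|m^3-1|\,d\tau\lesssim\sqrt D$ and $|t(\tau)-\tau|\lesssim\sqrt D$.

For \eqref{hell}, note that $\iint(\sqrt{m(s)m(t)}-1)^2\,ds\,dt\lesssim D$ by \eqref{m}. With $\zeta=\int_s^t(m^{-2}-1)$, it remains to integrate
$$\big(\sqrt{\sin(t-s+\zeta)}-\sqrt{\sin(t-s)}\big)^2\leq\min\big(|\zeta|,\ \zeta^2/\sin(t-s)\big).$$
For $t-s\leq\pi/2$ this is $\lesssim(t-s)Q(|\zeta|/(t-s))\lesssim D$ by Jensen's inequality, since $Q$ is comparable to the convex function $x^2/(1+x)$. On the region $t-s\geq\pi/2$ the integral of $1/\sin(t-s)$ is bounded, and $\zeta^2\lesssim D$.

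With $f=1-3\cos^2$, the integral in \eqref{moment} is
$$\tfrac12\iint_{[0,\pi]^2} f\big(t(\tau')-t(\tau)\big)\,|\sin(\tau'-\tau)|\,m(\tau)^3m(\tau')^3\,d\tau\,d\tau'.$$
Expand it in $t(\tau)-\tau$ and $m^3-1$. The constant and linear terms vanish, because $f|\sin|$ and $f'|\sin|$ are $\pi$-periodic with mean zero. The rest is $O(D)$.
\end{proof}

By \eqref{pairs}, $\int B\,d\gamma$ is the measure of the set of visible pairs, so it is at most $\Area(M)^2\leq4\pi^2$. On the other hand $\ell^3/\pi^2\geq\pi-3(\pi-\ell)$. By \eqref{basic}, the invisible pairs have measure at most $3\eps^2$, and $\int D\,d\gamma\leq4\eps^2$. So for any function $0\leq G\leq1$, \eqref{hell} gives
\begin{equation}\label{transfer}
\iint_{M\times M}G\lesssim\eps^2+\int_\Gamma\iint_{s<t}G(\gamma(s),\gamma(t))\sin(t-s)\,ds\,dt\,d\gamma .
\end{equation}
Using polar coordinates at $y$, put
\begin{multline*}
\delta(y)=\eps^2+\Area(M\setminus V_y)+\int\big(\pi-R(\theta)-R(\theta+\pi)\big)d\theta\\
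+\iint_{r<R(\theta)}\big(\sqrt J-\sqrt{\sin r}\big)^2dr\,d\theta .
\end{multline*}
Then $\int_M\delta\lesssim\eps^2$. The following facts are immediate from the definition.
\begin{enumerate}
\item[(P1)] The sets $\Omega_v$ and $-\Omega_v$ are disjoint, and they cover $S^2$ up to area $\delta(y)$.
\item[(P2)] For $0\leq G\leq1$, the integrals $\int_MG$ and $\int_{\Omega_v}G\circ (K_v|_{V_y})^{-1}$ differ by $O(\sqrt{\delta(y)})$. The second is at most $2\int_MG+2\delta(y)$.
\end{enumerate}
In particular, with $K_v$ regarded as a column vector,
\begin{equation}\label{gram}
\frac3{2\pi}\int_MK_vK_v^T=I+O\big(\sqrt{\delta(y)}\big).
\end{equation}

We now compare different polar maps. Let $v,v'$ be unit vectors at mutually visible points $x\neq x'$. There is a unique orientation preserving isometry $T_{x'}M\to T_{K_v(x')}S^2$ that agrees with $dK_v$ on the radial direction. Let $A(v,v')\in SO(3)$ have as columns the point $K_v(x')$ and the images of $v'$ and $v'^\perp$ under this isometry. Thus
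\begin{equation}\label{jet}
\big(K_v(x'),\,dK_v(v'),\,dK_v(v'^\perp)\big)=A(v,v')+O(|j-1|).
\end{equation}
For $s<t$, the matrix $A(\gamma'(s),\gamma'(t))$ is the rotation by $t-s$ in the first two coordinates.

\begin{proposition}\label{frames}
There is an even function $W:UM\to[\eps,1]$ with $\int W^2\lesssim\eps^2$ and the following property. Put $e(\gamma(s),\gamma(t))=\min\{1,W(\gamma'(s))+W(\gamma'(t))\}$ on visible pairs, and $e=1$ on the others. Then $\iint e^2\lesssim\eps^2$, and for all $v,v'$ as above
$$\|K_v-A(v,v')K_{v'}\|_{L^2(M)}\lesssim e(x,x').$$
\end{proposition}

\begin{proof}
For $z\in M$ and $\gamma\in\Gamma$ let $\phi(t)=\cos d(\gamma(t),z)$. By Lemma \ref{crofton}, the distances from $z$ to the ends of $\gamma$ have sum in $[\ell,2\pi-\ell]$. So $|\phi(0)+\phi(\ell)|\leq\pi-\ell$, and $\phi$ extends to a $1$-Lipschitz function with $\phi(t+\pi)=-\phi(t)$. Only odd frequencies occur in its Fourier series. If $S$ is its first harmonic, it follows that
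$$\int_0^\ell\big((\phi-S)^2+(\phi'-S')^2\big)dt\lesssim\int_0^\ell(\phi'^2-\phi^2)\,dt+(\pi-\ell).$$
Integrate over $\gamma$ and $z$. By Santal\'o's formula the first term on the right becomes $\pi\iint(1-3\cos^2d(x,z))\,dx\,dz$. This is $O(\eps^2)$ by \eqref{pairs} and \eqref{moment}. Let $W_0(\gamma'(t))$ be the $L^2(dz)$ norm of $(K^1_{\gamma'(t)}-S(t),\,K^2_{\gamma'(t)}-S'(t))$. We have shown that $\int W_0^2\lesssim\eps^2$.

The norm in the proposition does not change when $v$ or $v'$ is rotated. So take $v=\gamma'(s)$ and $v'=\gamma'(t)$ with $s<t$. The first two components of $K_{v'}-A(v,v')^{-1}K_v$ then have norm at most $W_0(v)+W_0(v')$. The first component is $\cos d(x',z)-K_v(x')\cdot K_v(z)$. Define
$$W_1(x)=\big\|\cos d(z',z)-K_v(z')\cdot K_v(z)\big\|_{L^2(dz\,dz')},$$
which depends only on the foot point $x$ of $v$. By \eqref{transfer}, $\int W_1^2\lesssim\eps^2$. Set
$$W(v)=\min\big\{1,\ W_0(v)+W_0(-v)+W_1(x)+\sqrt{\delta(x)}\big\}.$$
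The bound on $\iint e^2$ also follows from \eqref{transfer}.

It remains to compare $f=K_v^3$ with $\tilde f=K_{v'}^3$, and we may assume that $e=e(x,x')$ is small. The kernels $K_v(z')\cdot K_v(z)$ and $K_{v'}(z')\cdot K_{v'}(z)$ differ by $O(e)$ in $L^2$. So do the contributions of their first two components. Hence $\|f\otimes f-\tilde f\otimes\tilde f\|\lesssim e$. By Lemma \ref{crofton}(b), a nonzero value of $f$ or $\tilde f$ has the sign given by the side of $\gamma$ on which $z$ lies. So $f\tilde f\geq0$, and $\|f+\tilde f\|\geq\|f\|\geq c$ by \eqref{gram}. Finally,
$$\|f-\tilde f\|^2\,\|f+\tilde f\|^2\leq2\,\|f\otimes f-\tilde f\otimes\tilde f\|^2.\qedhere$$
\end{proof}

To pass from integral bounds to uniform ones we use a Moser--Trudinger type estimate. It comes from the usual level set argument, with Lemma \ref{crofton}(d) as the isoperimetric inequality.

\begin{lemma}\label{sup}
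Let $f\geq0$ be a Lipschitz function on $M$ that vanishes at $y$ and is $1$-Lipschitz along every shortest path from $y$. If $\eta\geq\eps$ and $\int_M\big(f^2+Q(|\nabla f|)\big)\leq\eta^2$, then $f\lesssim\eta\sqrt\Lambda$.
\end{lemma}

\begin{proof}
We may assume $\eta\leq\frac12$. Let $a(s)=\Area\{f>s\}$, and let $\Gamma_s$ be the set of geodesics meeting $\{f>s\}$. Let $n(s)$ be the measure of the set of geodesics on which $f$ takes the value $s$. By Santal\'o's formula and \eqref{basic}, the geodesics contained in $\{f>s\}$ have measure at most $2a(s)+\eps^2$. Therefore
\begin{equation}\label{levels}
\sqrt{8\pi a(s)}\leq\mu(\Gamma_s)\leq n(s)+2a(s)+\eps^2,\qquad \int_s^{s'}n\leq4\int_{\{s<f<s'\}}|\nabla f|,
\end{equation}
where the last inequality is again Santal\'o's formula. In particular $n\geq\sqrt a$ when $\eta^2\leq a\leq1$.

Let $s_i=\inf\{s\geq\eta: a(s)\leq4^{-i}\}$, so that $s_0=\eta$. Let $N\lesssim\Lambda$ be the largest integer with $2^{-N}\geq\eta$. Write $\eta_i^2$ for the integral of $Q(|\nabla f|)$ over $\{s_i<f<s_{i+1}\}$. For $i<N$, \eqref{levels} gives
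$$2^{-i}(s_{i+1}-s_i)\lesssim2^{-i}\eta_i+\eta_i^2\lesssim2^{-i}\eta_i .$$
Since $\sum\eta_i^2\leq\eta^2$, we get $s_N\lesssim\eta\sqrt\Lambda$.

Now $a(s_N)\leq4\eta^2$, so $\int_{s_N}^{s_N+\eta}n\lesssim\eta^2$. Hence $\mu(\Gamma_s)\lesssim\eta$ for some $s\in[s_N,s_N+\eta]$. By Lemma \ref{crofton}(a), connected subsets of $\{f>s\}$ have diameter $\lesssim\eta$. Following a shortest path towards $y$, we conclude that $f\leq s+C\eta$ everywhere.
\end{proof}

Put $\eta(y)^2=\delta(y)+\int e(y,z)^2dz$, so that $\int\eta^2\lesssim\eps^2$. The $r_0$-neighborhood of $\partial M$ splits into $O(1/r_0)$ sets of diameter at most $3r_0$. By \eqref{transfer}, the squares of their areas have sum $\lesssim r_0^2+\eps^2$. So for $\eps\leq r_0$ this neighborhood has area $\lesssim\sqrt{r_0}$. We can therefore fix a small universal $r_0$, and a point $o$ with
$$d(o,\partial M)\geq r_0,\qquad \eta(o)\lesssim\eps .$$
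Fix a unit vector $u$ at $o$, and write $K=K_u$ and $\Omega=\Omega_u$. Define
$$F(v)=\frac3{2\pi}\int_MK\,K_v^T .$$
For $v,v'$ at mutually visible points $x,x'$, Proposition \ref{frames} and \eqref{gram} give
\begin{equation}\label{cocycle}
\begin{aligned}
|F(v')-F(v)A(v,v')|&\lesssim e(x,x'),\\
|F(v)-A(u,v)|&\lesssim e(o,x)\quad\text{if }x\in V_o\setminus\{o\}.
\end{aligned}
\end{equation}

\begin{proposition}\label{distortion}
For all $z,z'\in M$ we have $|d(z,z')-d_0(Kz,Kz')|\lesssim\eps\Lambda$. Moreover $K(M)$ lies within $C\eps\Lambda$ of $\Omega$.
\end{proposition}

\begin{proof}
The first column of $F(v)$ is a function $\Phi$ of the foot point, with a universal Lipschitz constant. Almost everywhere, the other two columns are $d\Phi(v)$ and $d\Phi(v^\perp)$. Fix $v$ at $y$ and let $f=|\Phi-F(v)K_v|$. By \eqref{jet} and \eqref{cocycle}, on $V_y$ we have
$$f+|\nabla f|\lesssim e(y,\cdot)+|j-1|,\qquad Q(|j-1|)\,J\lesssim\big(\sqrt J-\sqrt{\sin r}\big)^2 .$$
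Outside $V_y$ we have $f+|\nabla f|\lesssim1$. Also $f(y)=0$, and $K_v$ is $1$-Lipschitz along shortest paths from $y$. So Lemma \ref{sup} applies to $f/C$ and gives $f\lesssim\eta(y)\sqrt\Lambda$. Use this at $y\in V_o$ and at $o$. With \eqref{gram} and \eqref{cocycle} we obtain
$$\sup_M|K-A(u,v)K_v|\lesssim a(y):=\min\big\{1,\ \eta(y)\sqrt\Lambda+e(o,y)\big\}.$$

Let $\angle_y(z,z')$ be the angle at $y$ between the shortest paths to $z$ and $z'$. Let $\angle_\xi$ denote the spherical angle at $\xi=K(y)$. The map $A(u,v)K_v$ sends $y$ to $\xi$ and preserves angles at $y$. Hence
$$|\angle_y(z,z')-\angle_\xi(Kz,Kz')|\lesssim\min\Big\{1,\frac{a(y)}{|\xi\times Kz|}\Big\}+\min\Big\{1,\frac{a(y)}{|\xi\times Kz'|}\Big\}.$$
By (P2), $\int_\Omega a^2\,d\xi\lesssim\eps^2\Lambda$. The set where $|\xi\times Kz|<\eps$ has area $O(\eps^2)$, and outside it $|\xi\times Kz|^{-2}$ has integral $O(\Lambda)$. The same holds for $z'$. By Cauchy--Schwarz, the right side above has integral $O(\eps\Lambda)$ over $\Omega$.

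The directions at $y$ whose geodesics separate $z$ from $z'$ have measure $2\angle_y(z,z')$. So Santal\'o's formula, \eqref{basic} and Lemma \ref{crofton}(a) give
$$\int_M\angle_y(z,z')\,dy=2\pi d(z,z')+O(\eps^2).$$
The same computation on the sphere gives $\int_{S^2}\angle_\xi(Kz,Kz')\,d\xi=4\pi d_0(Kz,Kz')$. This integrand is even in $\xi$, so the first claim follows from (P1) and (P2). The second claim follows from the first and from Lemma \ref{sup} applied to $d(\cdot,V_o)$.
\end{proof}

It remains to show that $\Omega$ is close to a hemisphere. Identify $V_o$ with $\Omega$, and use the coordinates $\theta$ and $h=\cot r$. Great circles missing the poles are the graphs of sinusoids. Apart from its pole, $\Omega$ is the set $\{h>b(\theta)\}$, where $b=\cot R$. Since $r_0\leq R\leq\pi-r_0$, we have $|b|\leq b_0:=\cot r_0$. Put $h_*=2b_0+4$.

We collect the errors in a single function on $UM$. Along geodesics with $D\leq c_0$ let
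$$E(t)=|m(t)-1|+|m(t)^{-2}-1|+|j(\gamma(t))-1|+e(o,\gamma(t))+W(\gamma'(t)).$$
Here $j$ refers to $o$, and is set equal to $1$ outside $V_o$. Along the other geodesics let $E=1$. Then $\int_{UM}Q(E)\lesssim\eps^2$. Let $E^*$ be the larger of $E$ and its uncentered maximal function along the geodesic. The maximal inequality says that $\{E^*>s\}$ has measure $\lesssim s^{-1}\int_{\{E>s/2\}}E$. Multiplying by $s$ and integrating over $0<s<1$ gives $\int\min(1,E^*)^2\lesssim\eps^2$.

Put $e^*(\gamma(s),\gamma(t))=\min\{1,E^*(s)+E^*(t)\}$ for $s<t$, and $e^*=1$ on invisible pairs. By \eqref{transfer} and (P2),
\begin{equation}\label{Z}
Z(\theta_1,\theta_2)^2:=\int_{b(\theta_1)}^{h_*}\int_{b(\theta_2)}^{h_*}(e^*)^2\,dh_2\,dh_1\quad\text{satisfies}\quad\iint Z^2\,d\theta_1d\theta_2\lesssim\eps^2 .
\end{equation}
Here and below, $e^*$ is evaluated at $x=(\theta_1,h_1)$ and $y=(\theta_2,h_2)$.

Let $\frac14\leq\theta_2-\theta_1\leq\frac34$. Call $(h_1,h_2)$ \emph{admissible} if $x$ and $y$ lie in $V_o$ and are visible from each other. The geodesic triangle $oxy$ then bounds a disc in the interior of $M$. By $(*)$, this disc lies on one side of each of the three complete geodesics. By Lemma \ref{crofton}(b) it is convex. Hence admissibility is preserved when $h_1$ and $h_2$ are increased. Also, the side $xy$ lies in $V_o$ and is the graph of a function $h(\theta)$ on $[\theta_1,\theta_2]$, which depends smoothly on $(h_1,h_2)$. On the sphere this function would be $\lambda_1h_1+\lambda_2h_2$, where
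$$\lambda_1(\theta)=\frac{\sin(\theta_2-\theta)}{\sin(\theta_2-\theta_1)},\qquad\lambda_2(\theta)=\frac{\sin(\theta-\theta_1)}{\sin(\theta_2-\theta_1)} .$$

\begin{lemma}\label{scale}
Let $0<w\leq\frac18$, and let $I\subset[\theta_1,\theta_1+2w]$ be an interval of length $w/2$ with $\max I\leq\theta_2-\frac14$. For admissible $(h_1,h_2)$, let $\Delta$ be the average over $I$ of $(h-\lambda_1h_1-\lambda_2h_2)_+$. There is a universal $c_1>0$ such that, if $h_1,h_2\leq h_*-1$ and $Z(\theta_1,\theta_2)^2\leq c_1w$, then
$$\Delta\lesssim Z(\theta_1,\theta_2)\sqrt{w\Lambda}+w\eps .$$
\end{lemma}

\begin{proof}
Consider first any admissible pair with $h_1,h_2\leq h_*$. Parametrize the side $xy$ as $\gamma:[0,l]\to M$, and let $\theta(t)$ be its angular coordinate. Put $T=dK(\gamma')$ and $N=dK(\gamma'^\perp)$. A unit normal displacement of $\gamma(t)$ moves the graph vertically by
$$k(t)=dh(N)-d\theta(N)\,dh(T)/d\theta(T),$$
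which never vanishes. Therefore, at $\theta=\theta(t)$,
\begin{equation}\label{derivs}
\frac{\partial h}{\partial h_1}=\frac{J(t,l)\,k(t)}{J(0,l)\,k(0)}\geq0,\qquad\frac{\partial h}{\partial h_2}=\frac{J(0,t)\,k(t)}{J(0,l)\,k(l)}\geq0 .
\end{equation}

Suppose that $e^*\leq c$. Then $E(0),E(l)\leq e^*$ and $\int_0^tE\leq te^*$. Let $\bar\gamma(t)=A(u,\gamma'(0))(\cos t,\sin t,0)^T$. This is a great circle, and its unit normal $\bar N$ is the third column of $A(u,\gamma'(0))$. From \eqref{jet} and \eqref{cocycle}, and then by integration,
\begin{equation}\label{close}
|T-\bar\gamma'|+|N-\bar N|\lesssim e^*+E(t),\qquad|K\gamma(t)-\bar\gamma(t)|\lesssim te^* .
\end{equation}
So $\bar\gamma[0,l]$ is an arc of length at most $\pi$ from $x$ to a point within $Ce^*$ of $y$. In view of the positions of $x$ and $y$, the length $l$ is bounded away from $0$ and $\pi$. The arc is the graph of a sinusoid with bounded coefficients, and its angular coordinate $\bar\theta(t)$ increases at a rate comparable to $1$. Hence
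$$\theta(t)-\theta_1=(\bar\theta(t)-\theta_1)(1+O(e^*)).$$
In particular, $\theta(t)\in I$ implies $t\lesssim w$ and $l-t\gtrsim1$. The sinusoid equals $h_1$ at $\theta_1$ and $h_2+O(e^*)$ at $\theta_2$. Since $\lambda_2\lesssim w$ on $I$, \eqref{close} yields
\begin{equation}\label{good}
\Delta\lesssim we^*\qquad\text{if }e^*\leq c .
\end{equation}

Still assuming $e^*\leq c$, let $\theta(t)\in I$ and $E(t)\leq c$. By \eqref{m} and \eqref{close}, each factor in \eqref{derivs} equals its counterpart for $\bar\gamma$ up to a factor $1+O(e^*+E(t))$. For $\bar\gamma$, the two quotients are the interpolation coefficients for the nodes $\theta_1$ and $\bar\theta(l)$, evaluated at $\bar\theta(t)$. These are $\lambda_i(\theta(t))(1+O(e^*))$. When $E(t)>c$ we use only the sign in \eqref{derivs}. In both cases
$$(\lambda_i-\partial h/\partial h_i)_+\lesssim\lambda_i\,\big(e^*+\min(1,E(t))\big).$$
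We have $d\theta\lesssim(1+E)\,dt$ and $(1+E)\min(1,E)\leq2E$. So the average of the left side over $I$ is $O(e^*)$ for $i=1$, and $O(we^*)$ for $i=2$. By the sign in \eqref{derivs}, these two bounds hold trivially when $e^*>c$ as well.

Now let $(h_1,h_2)$ be as in the lemma. For $a\in[0,1]^2$ let $\Delta(a)$ and $G(a)$ be the values of $\Delta$ and $e^*$ at the admissible pair $(h_1+wa_1,h_2+a_2)$. The bounds just proved give $\frac d{ds}\Delta(sa)\geq-CwG(sa)$ for almost every $s$. Also $\|G\|_{L^2}^2\leq Z^2/w\leq c_1$. If $c_1$ is small, then $G\leq c$ on at least half of the square. For $a$ in that half, \eqref{good} gives
$$\Delta(0)\lesssim wG(a)+w\int_0^1G(sa)\,ds .$$
Average over these $a$, and treat the region $|a|<\eps$ separately using $G\leq1$. We get
$$\Delta(0)\lesssim w\int_{[0,1]^2}\frac{G(a)}{|a|}\,da\lesssim w\big(\eps+\|G\|_{L^2}\sqrt\Lambda\big).\qedhere$$
\end{proof}

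\begin{proposition}\label{boundary}
There is a sinusoid $S$ with $\sup|b-S|\lesssim\eps\Lambda$.
\end{proposition}

\begin{proof}
Take $\theta_1\in[-\frac14,-\frac18]$ and $\theta_2\in[\frac14,\frac12]$, and put
$$\eta^2=\eps^2+Z(\theta_1,\theta_2)^2+\int_{-1/4}^0Z(\theta,\theta_2)^2d\theta .$$
We claim that
\begin{equation}\label{convex}
b(0)\leq\lambda_1(0)b(\theta_1)+\lambda_2(0)b(\theta_2)+C\eta\Lambda .
\end{equation}
Since $b$ is bounded, we may assume that $\eta\Lambda$ is small. The pair $h_i=b(\theta_i)+2\eta$ is admissible. Otherwise no smaller pair would be, and we would have $Z(\theta_1,\theta_2)^2\geq4\eta^2$. Let $h(\theta)$ be the corresponding graph, and let $y=(\theta_2,h_2)$.

Put $w_i=2^{-i}/8$ and $I_i=[-2w_i,-w_i]$. Let $\eta_0=\eta$, and $\eta_i^2=\int_{I_i}Z(\theta,\theta_2)^2d\theta$ for $i\geq1$, so that $\sum\eta_i^2\leq2\eta^2$. Let $n\lesssim\Lambda$ be the first index with $c_1w_n^2<3\eta^2$. Starting from $\vartheta_0=\theta_1$, we choose points $\vartheta_i\in I_i$ for $i\leq n$ with $Z(\vartheta_i,\theta_2)^2\leq3\eta_i^2/w_i$. Write $S_i$ for the sinusoid that agrees with $h$ at $\vartheta_i$ and $\theta_2$.

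Given $\vartheta_i$ with $i<n$, apply Lemma \ref{scale} to the nodes $\vartheta_i,\theta_2$, with $w=w_i$ and $I=I_{i+1}$. By Markov's inequality there is a point $\vartheta_{i+1}\in I_{i+1}$ that satisfies both the required bound on $Z$ and
$$h(\vartheta_{i+1})-S_i(\vartheta_{i+1})\lesssim\eta_i\sqrt\Lambda+w_i\eps .$$
The sinusoid $S_{i+1}-S_i$ vanishes at $\theta_2$, so it obeys the same upper bound on all of $[-\frac14,0]$. Summing and using Cauchy--Schwarz, we get $S_{i+1}\leq S_0+C\eta\Lambda$ there. Since $S_0\leq2b_0+2$ on $[\theta_1,\theta_2]$, it follows that $h(\vartheta_{i+1})\leq h_*-1$, and the construction continues. It ends with
$$|\vartheta_n|\lesssim\eta,\qquad h(\vartheta_n)\leq S_0(0)+C\eta\Lambda .$$

The points $(\vartheta_n,h(\vartheta_n))$, $x_0=(0,h(0))$ and $y$ lie in this order on a minimizing geodesic. The first is within spherical distance $C\eta$ of $\xi=(0,h(\vartheta_n))\in S^2$. By Proposition \ref{distortion},
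$$d_0(\xi,x_0)+d_0(x_0,y)-d_0(\xi,y)\lesssim\eta\Lambda .$$
Both $d_0(\xi,y)$ and the angle at $\xi$ between the meridian and the arc $\xi y$ are bounded away from $0$ and $\pi$. So as $x_0$ moves away from $\xi$ along the meridian, the left side grows at a definite rate for a definite time, and it never decreases. Hence $d_0(\xi,x_0)\lesssim\eta\Lambda$. Thus $b(0)<h(0)\leq S_0(0)+C\eta\Lambda$, which proves \eqref{convex}.

For a $2\pi$-periodic function $f$ put
$$\mathcal Lf(\theta)=f(\theta)-\lambda_1(0)f(\theta+\theta_1)-\lambda_2(0)f(\theta+\theta_2).$$
Let $\langle\cdot\rangle$ now denote the average over $(\theta_1,\theta_2)$. The origin of $\theta$ was arbitrary, and $\langle\eta\rangle\lesssim\eps$ by \eqref{Z}. So $\langle(\mathcal Lb(\theta))_+\rangle\lesssim\eps\Lambda$ for every $\theta$.

Write $b=b_e+b_o$, where $b_e(\theta+\pi)=b_e(\theta)$ and $b_o(\theta+\pi)=-b_o(\theta)$. Then $0\leq b_e(\theta)\lesssim\pi-R(\theta)-R(\theta+\pi)$, so $\int b_e\lesssim\eps^2$. Therefore
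$$\big\langle(b_e(\theta)+\mathcal Lb_o(\theta))_+\big\rangle\lesssim\eps\Lambda .$$
Using this at $\theta$ and at $\theta+\pi$ gives $b_e(\theta)+\langle|\mathcal Lb_o(\theta)|\rangle\lesssim\eps\Lambda$ for every $\theta$.

Let $S$ be the first harmonic of $b_o$ and let $f=b_o-S$, so that $\mathcal Lf=\mathcal Lb_o$. The operator $\mathcal L$ multiplies the $k$-th Fourier coefficient by $1-\lambda_1(0)e^{ik\theta_1}-\lambda_2(0)e^{ik\theta_2}$. If this vanished identically, $e^{ik\theta_2}$ would be a sinusoid in $\theta_2$, forcing $k=\pm1$. Hence $|\hat f(k)|\leq C_k\,\eps\Lambda$ for each $k$. Moreover $\langle\mathcal Lf\rangle=f-\chi*f$ for a fixed bounded function $\chi$, and $|\hat\chi(k)|\leq\frac12$ for all but finitely many $k$. So $\|f\|_{L^2}\lesssim\eps\Lambda$ by Parseval's identity. Finally $|f|\leq|\langle\mathcal Lf\rangle|+|\chi*f|\lesssim\eps\Lambda$ everywhere.
\end{proof}

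\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{bonnesen}]
The closure of $\{h>S(\theta)\}$ is a hemisphere of $S^2$, and its length metric is the restriction of $d_0$. By Propositions \ref{boundary} and \ref{distortion}, it is within Hausdorff distance $C\eps\Lambda$ of $\Omega$, and hence of $K(M)$. Since $K$ distorts distances by at most $C\eps\Lambda$, we get $d_{GH}(M,H_{2\pi})\lesssim\eps\Lambda$. Letting $\eps$ decrease to $2\pi\sqrt p$ proves the theorem.

Both spaces have diameter at most $L/2$, so $\rho\leq L/4$. The theorem gives $\rho/L\lesssim p^{1/4}$, and hence $\log(2/p)\lesssim\log(L/\rho)$. Inserting this in the theorem proves the corollary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Let $\varphi$ and $\theta$ be latitude and longitude on $S^2$. For small $t>0$ let $M_t=\{\varphi\geq t\cos3\theta\}$. Its interior contains no antipodal pair, so $(*)$ holds. Its area is $2\pi$, and $L=2\pi+4\pi t^2+O(t^4)$. So $p$ is comparable to $t^2$.

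The disc $M_t$ contains three equally spaced points of latitude $-t$. Any point of latitude $\varphi\geq-t$ has inner product at most
$$-\sin t\sin\varphi-\tfrac12\cos t\cos\varphi\leq-\sin t$$
with one of them. Thus the radius $\min_x\max_yd(x,y)$ of $M_t$ is at least $\pi/2+t$. The radius of $H_L$ is $L/4=\pi/2+O(t^2)$. The radii of two spaces differ by at most $2d_{GH}$, so $d_{GH}(M_t,H_L)\geq t/2-O(t^2)$.

(b) Take a spherical cap of radius $\pi/2-t$. At two opposite boundary points attach thin strips along arcs of length $t/10$ of circles of radius $t$, leaving the cap orthogonally. Round off the corners where the strips meet the cap. This surface lies in an open hemisphere. Glue the free ends isometrically, so that the strips form a band around a single circular arc. The directions of bending can be chosen so that the result is an annulus.

If the band is thin enough, geodesic segments inside it have length less than $t/100$. Then a geodesic that meets the seam lies in the band, and so does every geodesic that meets it. All geodesics missing the seam lie in the unglued surface. The band and the unglued surface each embed isometrically in an open hemisphere, so $(*)$ holds.

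As $t\to0$, both $L$ and the area tend to $2\pi$. So $p\to0$, and $p>0$ by Theorem \ref{croke}. The annuli converge to a hemisphere with two opposite boundary points identified, and this space is not isometric to a hemisphere.
\end{proof}

\begin{thebibliography}{Cr3}

\bibitem[AA]{AA} R. Alexander and S. Alexander, \emph{Geodesics in Riemannian manifolds-with-boundary}, Indiana Univ. Math. J. 30 (1981), 481--488.

\bibitem[Be]{Be} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[Bo]{Bo} K. J. B\"or\"oczky, \emph{Stability of the Blaschke--Santal\'o and the affine isoperimetric inequality}, arXiv:0901.3340.

\bibitem[CG]{CG} J. Chen and J. Ge, \emph{The parallel postulate characterizes the Euclidean plane}, arXiv:2611.27197.

\bibitem[Co]{Co} T. H. Colding, \emph{Shape of manifolds with positive Ricci curvature}, Invent. Math. 124 (1996), 175--191.

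\bibitem[Cr1]{Cr1} C. B. Croke, \emph{Some isoperimetric inequalities and eigenvalue estimates}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 419--435.

\bibitem[Cr2]{Cr2} C. B. Croke, \emph{An isoembolic pinching theorem}, Invent. Math. 92 (1988), 385--387.

\bibitem[Cr3]{Cr3} C. B. Croke, \emph{A synthetic characterization of the hemisphere}, arXiv:math/0406283.

\bibitem[HM]{HM} J. A. Hoisington and P. McGrath, \emph{Symmetry and isoperimetry for Riemannian surfaces}, arXiv:2006.08451.

\bibitem[Iv]{Iv} M. N. Ivaki, \emph{On the stability of the $p$-affine isoperimetric inequality}, arXiv:1210.0256.

\bibitem[KS]{KS} M. G. Katz and S. Sabourau, \emph{A Pu--Bonnesen inequality}, arXiv:2103.02865.

\bibitem[St]{St} H. Stufflebeam, \emph{Stability of convex disks}, arXiv:2301.13130.

\end{thebibliography}

\end{document}
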